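\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\mathcal{W}}
\def\I{\mathrm{I}}
\def\bI{\mathbf{I}}
\def\Id{\mathrm{Id}}
\def\Vol{\mathrm{Vol}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}

\begin{document}

\title{Extensivity of the escape rate in weakly coupled map lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Bardet and Fernandez: in a lattice of weakly coupled expanding maps with holes, the escape rate of the $L$-periodic system, divided by $L$, converges. The proof rests on one inequality, obtained by induction on time, which shows that the rate is a Lipschitz function of the coupling matrix, uniformly in the number of sites. A long ring can then be replaced by independent short ones. No decay condition on the summable coupling is needed. The argument also gives an error bound and an exchange of the space and time limits.
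\end{abstract}

\section{Introduction}
Coupled Map Lattices (CML) describe identical discrete-time units that sit on a lattice and interact at each step \cite{CF05}. Their ergodic theory began with \cite{BS88}. For weak interactions, much is now known about SRB measures and their finite dimensional approximations, see for instance \cite{JP98,KL06}.

When the local map has holes, most orbits are eventually lost, and the basic quantifier is the exponential rate at which this happens \cite{BR75,PY79}. In an extended system, this rate should be proportional to the number of sites. Bardet and Fernandez \cite{BF} proved that it is asymptotically so for periodic lattices of expanding maps with a weak, exponentially decaying coupling. They replace volumes by a partition function over cylinder sets and show that its growth rate is nearly sub-additive in the period. The hard part is a site-by-site estimate on orbits that share their symbols in a spatial window, which uses the localization theorem of \cite{BM97} twice. We are not aware of another proof. Later work on escape in large systems treats other models, such as couplings by collisions \cite{BS21} or independent Markov chains \cite{TT26}.

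The aim of this paper is to prove the theorem without that estimate. Instead of comparing two lattice sizes, we compare two coupling matrices of the same size, and we measure distances in $\ell^1$. In this norm, the total error over all sites obeys a scalar recursion, so there is no need to know where the error is located. Cylinder sets and partition functions then become unnecessary as well. The only outside tools are the change of variables formula, the contraction principle and Fekete's lemma.

Several ingredients are borrowed. The persistence of the Markov structure and the reduction of neighborhoods to basic sets come from \cite{AF00,BF}, and are proved again here. For two equal matrices, our main inequality is the classical log-Lipschitz bound on iterated densities \cite{PY79,L95}. Cutting a system into independent blocks, at a cost controlled by the removed interactions, is the standard route to the free energy in statistical mechanics \cite{R69}, and decoupling was applied to transfer operators of CML in \cite{KL06}. Our contribution is the two-matrix form of the inequality (Lemma \ref{COMPARE}) and the resulting proof.

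We first describe the systems and the weak coupling regime (section 2). We then define the rates, illustrate the idea on a piecewise affine example and state the theorem (section 3). The proof occupies section 4, with one elementary lemma checked in Appendix \ref{A-MARKOV}.

\section{Weak couplings of Pianigiani-Yorke maps}
We consider the map $F=C\circ F_0$ of $\ell^\infty(\Z)$, where
\[
(F_0x)_s=f(x_s),\qquad (Cx)_s=\sum_{n\in\Z}c_nx_{s-n},\qquad c_n\geq 0,\quad\sum_{n\in\Z}c_n=1.
\]
The local map $f:\R\to\R$ is locally bounded. It comes with pairwise disjoint compact intervals $\I_1,\dots,\I_N$, with union $\I$, such that
\begin{itemize}
\item[(i)] $f$ is $C^2$ on every $\I_i$ and $\inf_\I|f'|>1$,
\item[(ii)] the interior of each $f(\I_i)$ contains at least one $\I_j$, and it contains all those $\I_j$ that meet $f(\I_i)$.
\end{itemize}
Transitivity of $f$, which is condition (iii) in \cite{BF}, is not required. We write $\bI=\I^\Z$, and the {\bf repeller} is $K=\bigcap_{t\geq 0}F^{-t}\bI$.

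By (ii), the intervals have positive length and their endpoints are mapped outside $\I$. We can therefore define the positive numbers
\[
d=\mathrm{dist}(f(\partial\I),\I),\qquad D=\mathrm{diam}\,f(\I),\qquad
\epsilon_f=\min\Big\{\frac{2d}{D},\,1-\frac{1}{\inf_\I|f'|}\Big\}.
\]
Throughout the paper, the coupling is assumed to be {\bf weak}, meaning that
\[
\epsilon:=\|\Id-C\|=2(1-c_0)<\epsilon_f.
\]
This range contains the one in \cite{BF}.\footnote{Appendix A there requires $(1-\epsilon)\inf_\I|f'|>1$ and two margin conditions. The latter imply $\epsilon\max_\I|f|<d$ (we read the constant $r$ there as $\max_\I|f|$), and we have $D\leq 2\max_\I|f|$.} Equivalently, we assume that
\[
\lambda:=(1-\epsilon)\inf_\I|f'|>1\qquad\text{and}\qquad\rho:=(1-c_0)D<d.
\]

The $L$-periodic configurations form an invariant subspace, which we identify with $\R^L$. There, $C$ acts as a matrix $C_L$. It is useful to allow other matrices too. Let $\W_m$ be the set of non-negative $m\times m$ matrices whose rows and columns sum to 1 and whose diagonal entries are at least $c_0$. We have $C_L\in\W_L$, and a block diagonal matrix with $k$ blocks $C_L$ belongs to $\W_{kL}$. For $A\in\W_m$, the absolute column sums of $\Id-A$ are at most $\epsilon$, so that
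\begin{equation}
\|(\Id-A)u\|_1\leq\epsilon\|u\|_1\quad\text{and}\quad\|Au\|_1\geq(1-\epsilon)\|u\|_1,\quad\forall u\in\R^m.
\label{NORM}
\end{equation}
In particular, $A$ is invertible. Let $F_A=A\circ F_0$, defined on $\I^m$. This domain is the disjoint union of the {\bf basic sets} $\bI_\theta=\prod_s\I_{\theta_s}$, where $\theta\in\{1,\dots,N\}^m$. We write $\theta\to\theta'$ when $\I_{\theta'_s}\subset f(\I_{\theta_s})$ for all $s$. This relation does not involve the coupling.

\begin{Lem}
{\rm (a)} Let $A\in\W_m$ and $y\in\bI_{\theta'}$. The equation $F_Ax=y$ has exactly one solution in $\bI_\theta$ if $\theta\to\theta'$, and has none there otherwise.

{\rm (b)} There exists $\eta_0>0$ such that $\bI$ contains the $\eta$-neighborhood of $K$ in $\ell^\infty(\Z)$ for every $\eta<\eta_0$.
\label{MARKOV}
\end{Lem}
The proof is in Appendix \ref{A-MARKOV}.

\section{Normalized escape rate}
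\subsection{Definition via volumes}
For $U\subset\ell^\infty(\Z)$, let $U_T^L\subset\R^L$ consist of the $L$-periodic configurations whose iterates at times $0,\dots,T$ all lie in $U$. The {\bf escape rate} of period $L$ is
\[
\gamma_L(U)=-\lim_{T\to\infty}\frac1T\log\Vol(U_T^L),
\]
provided that the limit exists. Similarly, for $A\in\W_m$, we introduce the {\bf survivor sets} and their volumes,
\[
S_A(0)=\I^m,\quad S_A(T+1)=\{x\in\I^m:F_Ax\in S_A(T)\},\quad V_A(T)=\Vol(S_A(T)).
\]
These sets decrease with $T$. They are compact because $F_A$ is continuous on $\I^m$.

\subsection{Guiding example: a piecewise affine local map}
Take the Lorenz-type map of \cite[section 3.2]{BF}, given by $f(x)=ax$ for $x<\frac12$ and $f(x)=ax+1-a$ for $x\geq\frac12$, with $a>2$. Choose $\I_1=[-u,\frac1a+u]$ and $\I_2=1-\I_1$, where $0<u<\frac12-\frac1a$. Then $d=(a-1)u$ and $D=1+2au$, so $\epsilon_f$ tends to $1-\frac2a$ as $u\to\frac12-\frac1a$. We thus recover the whole range $a(2c_0-1)>2$ found in \cite{BF} for this map.

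Each point of $\I^m$ has $2^m$ pre-images and the Jacobian is constant. Hence $V_A(T)$ decays at the rate
\[
m\log\frac a2+\log|\det A|.
\]
This quantity is additive over diagonal blocks. By (\ref{DET}) below, it is also Lipschitz on $\W_m$, uniformly in $m$, for the distance
\[
\Delta(A,B)=\sum_{r,s}|A_{rs}-B_{rs}|.
\]
These two properties persist for nonlinear $f$, and they are enough to give extensivity.

\subsection{Main result}
The cost per site of cutting the lattice into blocks of length $L$ will be measured by
\[
\delta_L=\sum_{n\in\Z}c_n\min\Big\{\frac{|n|}{L},1\Big\}.
\]
By dominated convergence, $\delta_L\to0$ as $L\to\infty$.

\begin{Thm}
Let $f$ satisfy {\rm (i)--(ii)} and let $\|\Id-C\|<\epsilon_f$. Let $U$ be the $\eta$-neighborhood of $K$ with $0<\eta<\eta_0$, or let $U=\bI$. Then, for every $L\geq1$, the rate $\gamma_L=\gamma_L(U)$ exists, is finite and does not depend on $U$. The limit
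\[
\gamma_\infty=\lim_{L\to\infty}\frac{\gamma_L}{L}
\]
exists, and $|\gamma_L/L-\gamma_\infty|\leq2\kappa\delta_L$, where $\kappa$ depends only on $f$ and $c_0$. For $U=\bI$, we also have
\begin{equation}
\gamma_\infty=-\lim_{T\to\infty}\frac1T\lim_{L\to\infty}\frac1L\log\Vol(U_T^L).
\label{EXCHANGE}
\end{equation}
\label{MAIN}
\end{Thm}
The statement compares with \cite{BF} as follows.
\begin{itemize}
\item[$\bullet$] Theorem 3.1 there asserts the existence of $\gamma_L(U)$ and of $\gamma_\infty$, the latter being independent of $U$. It assumes in addition that $f$ is transitive and that $\sum_n\zeta^{|n|}c_n<\infty$ for some $\zeta>1$.
\item[$\bullet$] As soon as $\sum_n|n|c_n<\infty$, the error bound gives $\gamma_L=L\gamma_\infty+O(1)$.
\item[$\bullet$] Identity (\ref{EXCHANGE}) answers the first open question of \cite[section 3.3]{BF} in the case $U=\bI$, to which their proof reduces. We do not address the other questions listed there.
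\end{itemize}

\section{Proof of Theorem \ref{MAIN}}
\paragraph{First step: From neighborhoods to survivor sets.}
Fix $L$ and write $S(T)=S_{C_L}(T)$. By Lemma \ref{MARKOV}(b), we have $K\subset\mathrm{Int}\,U$ and $U\subset\bI$. The compact sets $S(T)$ decrease to $K\cap\R^L$, so $S(T^*)\subset U$ for some $T^*$. It follows that
\[
S(T+T^*)\subset U_T^L\subset S(T),\quad\forall T\geq0.
\]
Therefore, if $-\frac1T\log V_{C_L}(T)$ converges, then $\gamma_L(U)$ exists and equals its limit, whatever the choice of $U$. For $U=\bI$, we simply have $U_T^L=S(T)$.

\paragraph{Second step: Comparison of two couplings.}
For $A\in\W_m$, the map $F_A$ is a diffeomorphism from each basic set onto its image, with Jacobian $J_A(x)=|\det A|\prod_s|f'(x_s)|$. Define functions on $\I^m$ by
\[
h_{A,0}=1,\qquad h_{A,T+1}(y)=\sum_{x\in\I^m:\,F_Ax=y}\frac{h_{A,T}(x)}{J_A(x)}.
\]
Changing variables on each basic set gives $\int_{S_A(T'+1)}h_{A,T}=\int_{S_A(T')}h_{A,T+1}$. By iteration, we obtain
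\begin{equation}
V_A(T+T')=\int_{S_A(T')}h_{A,T},\qquad\text{and in particular}\quad V_A(T)=\int_{\I^m}h_{A,T}.
\label{VOLUME}
\end{equation}
Both remaining steps rest on the next inequality. Its constants do not depend on $m$; they are
\[
\beta=\max_\I\Big|\frac{f''}{f'}\Big|,\qquad b=\frac{\beta}{\lambda-1},\qquad\kappa=bD+\frac1{1-\epsilon}.
\]

\begin{Lem}
Let $A,B\in\W_m$, and let $y,y'$ lie in the same basic set. Then, for all $T\geq0$,
\[
h_{A,T}(y)\leq e^{\,b\|y-y'\|_1+\kappa T\Delta(A,B)}\,h_{B,T}(y').
\]
\label{COMPARE}
\end{Lem}

\begin{proof}
Write $\Delta=\Delta(A,B)$. The case $T=0$ is trivial, so assume the result at time $T$. By Lemma \ref{MARKOV}(a), the solutions of $F_Ax=y$ and of $F_Bx'=y'$ can be paired, with $x$ and $x'$ in the same basic set. For such a pair,
\[
A(F_0x-F_0x')=y-y'+(B-A)F_0x'.
\]
By (\ref{NORM}) and the mean value theorem, the left side has $\ell^1$ norm at least $\lambda\|x-x'\|_1$. The last term has $\ell^1$ norm at most $D\Delta$, because $B-A$ annihilates constant vectors and the coordinates of $F_0x'$ differ by at most $D$. Hence
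\begin{equation}
\lambda\|x-x'\|_1\leq\|y-y'\|_1+D\Delta.
\label{CONTRACT}
\end{equation}
Next, the modulus of a determinant is at most the product of the $\ell^1$ norms of its columns, as one sees by expanding this product. Applying this to $A^{-1}B=\Id+A^{-1}(B-A)$ and using (\ref{NORM}), we get
\begin{equation}
\frac{|\det B|}{|\det A|}\leq\prod_s\Big(1+\frac1{1-\epsilon}\sum_r|B_{rs}-A_{rs}|\Big)\leq e^{\Delta/(1-\epsilon)}.
\label{DET}
\end{equation}
Since $\log|f'|$ is $\beta$-Lipschitz on each $\I_i$, it follows that $J_B(x')/J_A(x)\leq e^{\beta\|x-x'\|_1+\Delta/(1-\epsilon)}$. With the induction hypothesis, this gives
\[
\frac{h_{A,T}(x)}{J_A(x)}\leq e^{(b+\beta)\|x-x'\|_1+\kappa T\Delta+\Delta/(1-\epsilon)}\,\frac{h_{B,T}(x')}{J_B(x')}.
\]
As $b+\beta=b\lambda$, inequality (\ref{CONTRACT}) bounds the exponent by $b\|y-y'\|_1+\kappa(T+1)\Delta$. Summing over the pairs completes the induction.
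\end{proof}

\paragraph{Third step: The limit in time.}
Let $v>0$ be the smallest volume of a basic set in $\I^m$. Take $B=A$ in Lemma \ref{COMPARE} and average over $y'$ in the basic set of $y$. This gives $h_{A,T}\leq MV_A(T)$ on $\I^m$, where $M=v^{-1}e^{bm\,\mathrm{diam}\,\I}$. By (\ref{VOLUME}),
\[
V_A(T+T')\leq MV_A(T)V_A(T').
\]
For a lower bound, use (ii) to choose an infinite chain $\theta^0\to\theta^1\to\cdots$. By Lemma \ref{MARKOV}(a) and induction, $h_{A,T}\geq(\max J_A)^{-T}$ on $\bI_{\theta^T}$, so $V_A(T)\geq v(\max J_A)^{-T}$.

The sequence $\log(MV_A(T))$ is thus sub-additive and bounded below by an affine function of $T$. By Fekete's lemma, $\frac1T\log V_A(T)$ has a finite limit. In view of the first step, $\gamma_L$ exists, is finite and does not depend on $U$.

\paragraph{Fourth step: The limit in space.}
Now take $y'=y$ in Lemma \ref{COMPARE} and integrate over $\I^m$. Since $A$ and $B$ play symmetric roles, we find
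\begin{equation}
|\log V_A(T)-\log V_B(T)|\leq\kappa T\Delta(A,B).
\label{LIPSCHITZ}
\end{equation}
We apply this with $A=C_{kL}$ and with $B$ the block diagonal matrix made of $k$ copies of $C_L$. The map $F_B$ is a direct product, so $V_B(T)=V_{C_L}(T)^k$.

To estimate their distance, write $A=\sum_nc_nR^n$ and $B=\sum_nc_n\tilde R^n$, where the permutation matrix $R$ rotates the whole ring of $kL$ sites by one step and $\tilde R$ rotates each block by one step. The rows of index $s$ in $R^n$ and $\tilde R^n$ agree whenever the integer $s-n$ lies in the block of $s$. There are $k\min\{|n|,L\}$ other rows, and each contributes at most 2 to $\Delta(R^n,\tilde R^n)$. Hence $\Delta(A,B)\leq2kL\delta_L$.

For $T\geq1$, let $g_L(T)=-\frac1{LT}\log V_{C_L}(T)$. Inequality (\ref{LIPSCHITZ}) now yields $|g_{kL}(T)-g_L(T)|\leq2\kappa\delta_L$. Comparing two periods $L$ and $L'$ with their common multiple $LL'$, we conclude that
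\begin{equation}
|g_L(T)-g_{L'}(T)|\leq2\kappa(\delta_L+\delta_{L'}),\quad\forall L,L',T\geq1.
\label{CAUCHY}
\end{equation}
Letting $T\to\infty$ gives the same bound for $|\gamma_L/L-\gamma_{L'}/L'|$. So $\gamma_L/L$ is a Cauchy sequence, and its limit satisfies $|\gamma_L/L-\gamma_\infty|\leq2\kappa\delta_L$.

Finally, (\ref{CAUCHY}) shows that $g_L(T)$ converges as $L\to\infty$, uniformly in $T$. The limits in $L$ and $T$ can therefore be exchanged, which is (\ref{EXCHANGE}). \qed

\appendix
\section{Proof of Lemma \ref{MARKOV}}\label{A-MARKOV}
If all the coordinates of $u$ lie in $f(\I)$, then for $A\in\W_m$ we have
\begin{equation}
|u_s-(Au)_s|=\Big|\sum_{r\neq s}A_{sr}(u_s-u_r)\Big|\leq(1-c_0)D=\rho<d.
\label{MOVE}
\end{equation}
The same bound holds for $C$ on the infinite lattice.

\paragraph{Proof of (a).}
The map $F_0$ is a bijection from $\bI_\theta$ onto $Q=\prod_sf(\I_{\theta_s})$, so we have to count the solutions $u\in Q$ of $Au=y$. If $\theta\to\theta'$ fails, then by (ii) some $\I_{\theta'_s}$ is disjoint from $f(\I_{\theta_s})$, hence at distance at least $d$ from it. By (\ref{MOVE}), there is no solution.

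If $\theta\to\theta'$, then $Q$ contains $\prod_s[y_s-d,y_s+d]$. By (\ref{MOVE}), the map $u\mapsto y+(\Id-A)u$ sends $Q$ into itself, and by (\ref{NORM}) it is a contraction. Its unique fixed point is the unique solution.

\paragraph{Proof of (b).}
Let $x\in K$ and $s\in\Z$, and let $p$ be an endpoint of the interval $\I_i$ that contains $x_s$. Since $(Fx)_s\in\I$, the bound (\ref{MOVE}) gives
\[
d\leq|f(p)-(Fx)_s|\leq|f(p)-f(x_s)|+\rho\leq|p-x_s|\max_\I|f'|+\rho.
\]
We can therefore take $\eta_0=(d-\rho)/\max_\I|f'|$. \qed

\begin{thebibliography}{99}
\bibitem{AF00} V.~Afraimovich and B.~Fernandez, {\sl Topological properties of linearly coupled expanding map lattices}, Nonlinearity {\bf 13} (2000), 973--993.

\bibitem{BM97} C.~Baesens and R.S.~MacKay, {\sl Exponential localization of linear response in networks with exponentially decaying coupling}, Nonlinearity {\bf 10} (1997), 931--940.

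\bibitem{BS21} W.~Bahsoun and F.M.~S\'elley, {\sl Map lattices coupled by collisions: hitting time statistics and collisions per lattice unit}, arXiv:2104.10233.

\bibitem{BF} J.-B.~Bardet and B.~Fernandez, {\sl Extensive escape rate in lattices of weakly coupled expanding maps with holes}, arXiv:1006.5528. Journal version in Discrete Contin.\ Dyn.\ Syst.\ {\bf 31} (2011), 669--684. Our references are to the arXiv version.

\bibitem{BR75} R.~Bowen and D.~Ruelle, {\sl The ergodic theory of Axiom A flows}, Invent.\ Math.\ {\bf 29} (1975), 181--202.

\bibitem{BS88} L.A.~Bunimovich and Ya.G.~Sinai, {\sl Spacetime chaos in coupled map lattices}, Nonlinearity {\bf 1} (1988), 491--516.

\bibitem{CF05} J.-R.~Chazottes and B.~Fernandez (eds.), {\sl Dynamics of coupled map lattices and of related spatially extended systems}, Lecture Notes in Physics {\bf 671}, Springer, 2005.

\bibitem{JP98} M.~Jiang and Ya.B.~Pesin, {\sl Equilibrium measures for coupled map lattices: existence, uniqueness and finite-dimensional approximations}, Commun.\ Math.\ Phys.\ {\bf 193} (1998), 675--711.

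\bibitem{KL06} G.~Keller and C.~Liverani, {\sl Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension}, Commun.\ Math.\ Phys.\ {\bf 262} (2006), 33--50.

\bibitem{L95} C.~Liverani, {\sl Decay of correlations}, Ann.\ of Math.\ {\bf 142} (1995), 239--301.

\bibitem{PY79} G.~Pianigiani and J.A.~Yorke, {\sl Expanding maps on sets which are almost invariant: decay and chaos}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 252} (1979), 351--366.

\bibitem{R69} D.~Ruelle, {\sl Statistical mechanics: rigorous results}, Benjamin, 1969.

\bibitem{TT26} M.~Tanzi and G.~Tenaglia, {\sl Stability of quasi-stationary measures in high-dimensional products of mixing Markov chains}, arXiv:2609.10178.
\end{thebibliography}

\end{document}
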